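\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sign}{\operatorname{sign}}

\title{\textbf{Consensus with Confidence Counters: Tight Bounds for Snowball}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study \emph{Snowball}, the sampling protocol introduced for the Avalanche blockchain. Each of $n$ nodes supports one of two colors. In every synchronous round a node polls $k$ random nodes and gives a credit to a color that receives at least $\alpha>k/2$ answers. It then supports the color with more credits. The designers state that the protocols of this family terminate in $O(\log n)$ rounds against $O(\sqrt n)$ Byzantine nodes, and such a bound is known for the variant without counters.

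We prove that both parts of this guarantee fail for Snowball, and we determine the correct values. For all fixed $k$ and $\alpha$, the worst-case agreement time is $(1+o(1))\ln^2 n/(16\kappa^2)$, with an explicit constant $\kappa=\kappa(k,\alpha)$. This holds with probability $1-o(1)$ against any $o(\sqrt n)$ Byzantine nodes.

The condition $o(\sqrt n)$ cannot be relaxed: for every $\eps>0$, an adversary with $\eps\sqrt n$ nodes prevents agreement for $n^{1/10}$ rounds with constant probability.
\end{abstract}

\section{Introduction}

We consider a complete network of $n$ nodes, each supporting one of two colors. The nodes must agree on a color, although some of them may be Byzantine and each node can afford only a few random queries per round. The simplest solutions are memoryless: a node adopts the color that dominates its latest sample. With three samples this takes $O(\log n)$ rounds, even against an adversary that corrupts on the order of $\sqrt n$ nodes per round~\cite{DGMSS,GL}.

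Becchetti, Clementi, Natale, Pasquale, Silvestri and Trevisan~\cite{BCNPST} analyzed this rule for many colors. Their key observation is that one round multiplies the bias by a factor $1+\Omega(c_1/n)$, where $c_1$ is the size of the leading color. Iterating this estimate gives their upper bound. A matching one-round estimate from above gives their lower bound.

The \emph{Snow} protocols~\cite{Snow} add memory to such rules. The first member of the family, \emph{Slush}, is memoryless. The last one, \emph{Snowball}, counts how many polls each color has won since the beginning and follows the larger count. Among the guarantees listed in~\cite{Snow} is a strong form of liveness: with $O(\sqrt n)$ Byzantine nodes, the Snow protocols terminate in $O(\log n)$ rounds with high probability.

Amores-Sesar, Cachin and Schneider~\cite{ACS} proved such a bound for Slush, together with a lower bound $\Omega(\log n/\log k)$ for the family. The counters make the fraction of nodes of each color non-Markovian, so the usual one-round analysis does not apply to Snowball. To our knowledge, no upper bound from a balanced start has been proved for it, even without faults.

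\medskip\noindent\textbf{Our contribution.}
We determine the latency and the resilience of synchronous Snowball for every fixed sample size $k\ge1$ and threshold $k/2<\alpha\le k$. Let
\[
g(x)=\P(\mathrm{Bin}(k,x)\ge\alpha),\qquad \kappa=\frac{g'(1/2)}{\sqrt{\pi g(1/2)}} .
\]
With $o(\sqrt n)$ Byzantine nodes, from every initial configuration, the correct nodes agree within
\[
(1+o(1))\,\frac{\ln^2 n}{16\kappa^2}
\]
rounds with probability $1-o(1)$. From a balanced configuration this many rounds are necessary, even with no faults. For the majority of three samples, for example, the time is $(\pi/72+o(1))\ln^2n$, whereas it is $\Theta(\log n)$ without counters. More generally, a relative initial bias $n^{-a}$ with $0<a\le1/2$ leads to the time $(1+o(1))(a\ln n/2\kappa)^2$.

We then show that $\eps\sqrt n$ Byzantine nodes can keep the system balanced for $n^{1/10}$ rounds. The attack succeeds with probability at least $p(\eps)>0$, and $p(\eps)\to1$ as $\eps\to\infty$. It needs only the current number of nodes of each color. Hence Snowball agrees in polylogarithmic time with probability $1-o(1)$, against every adversary, \emph{if and only if} there are $o(\sqrt n)$ Byzantine nodes.

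Our analysis applies the two-sided amplification argument of~\cite{BCNPST} to a different quantity, the \emph{cumulative} bias $M_t$. Informally, after $t$ rounds the counters are spread over a range of width $\sqrt t$ and shifted by an amount proportional to $M_t$. The current bias is therefore about $\kappa M_t/\sqrt t$, and one round multiplies $M_t$ by $1+\kappa/\sqrt t$. The total amplification is about $e^{2\kappa\sqrt t}$, which explains the $\ln^2 n$. The same spreading makes the random fluctuations of the bias slower and slower. An adversary that controls them for a constant number of rounds can thus keep controlling them.

\medskip\noindent\textbf{Related work.}
Memoryless rules on the clique are well understood. See~\cite{DGMSS,BP} for two colors, and~\cite{BCNPST,GL,SS,DRSSV} for many colors.

The closest work on Snow is~\cite{ACS}, discussed above. Kniep, Laval, Sliwinski and Wattenhofer~\cite{KLSW} simulated Snowball against an adversary that rebalances the two colors, and observed liveness failures with $\Omega(\sqrt n)$ faulty nodes. Our attack is also a rebalancing strategy; what we add is a proof, valid for an arbitrarily small constant in front of $\sqrt n$. Frosty~\cite{Frosty} obtains liveness against larger adversaries by adding a fallback protocol.

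For $k=\alpha=1$, a node supports the color it has seen most often. This is a synchronous version of fictitious play, and of the highest-cumulative-reward rule with unbounded memory that Shoham and Tennenholtz~\cite{ST} studied as a model of social conventions.

Monotone couplings, invariant cones and resolvent expansions, all used below, are standard tools.

\medskip\noindent\textbf{Roadmap.}
Section~\ref{sec:pre} defines the process and computes its response to a small bias. Section~\ref{sec:ub} proves the upper bound. Section~\ref{sec:lb} contains the lower bound and the attack. Section~\ref{sec:open} lists open questions, and the appendix states the probabilistic inequalities we use.

\section{Preliminaries}\label{sec:pre}

The integers $k$ and $\alpha$ are fixed, $n$ is large, and $L=\ln n$. Constants hidden in $O(\cdot)$ depend only on $k$ and $\alpha$, unless they come from a parameter fixed in the statement at hand. An event holds \emph{w.h.p.} if its probability is at least $1-n^{-c}$ for some constant $c>0$. We omit integer parts.

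There are $f\le n/2$ Byzantine nodes and $m=n-f$ correct ones. After round $t$, a correct node $i$ has a color $x_{i,t}\in\{+1,-1\}$ and an integer counter $S_{i,t}$, with $S_{i,0}=0$. The counter is the difference of the two confidence counters of~\cite{Snow}. The protocol is the following.

\begin{quote}\itshape
In each round, every correct node queries $k$ nodes, chosen independently and uniformly at random. Its vote is $+1$ if at least $\alpha$ answers are $+1$, it is $-1$ if at least $\alpha$ answers are $-1$, and it is $0$ otherwise. The node adds the vote to its counter. If the counter is now nonzero, the node takes its sign as its color; otherwise it keeps its color.
\end{quote}

Correct nodes answer with the color they had at the end of the previous round. Byzantine nodes answer each query arbitrarily, knowing the whole past and the current queries. The \emph{bias} is $b_t=\frac1m\sum_i x_{i,t}$. The \emph{agreement time} is the first round from which all correct nodes hold one and the same color forever. The rule by which nodes finalize a color is treated in Subsection~\ref{sec:dec}. We put
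\[
\gamma=g(1/2),\qquad v=2\gamma\in(0,1],\qquad D=g'(1/2)>0,\qquad\text{so that}\quad \kappa=D/\sqrt{\pi\gamma}.
\]

\paragraph{Driven systems.}
Let $\omega_{i,t,j}$, for $j\le k$, be independent and uniform in $[0,1]$. For $u\in\mathbb R$, let $\xi_{i,t}(u)$ be the vote obtained when the $j$-th answer is $+1$ exactly if $\omega_{i,t,j}\le(1+u)/2$. It is nondecreasing in $u$. For $|u|\le1$, its law $\nu_u$ satisfies $\nu_u(\pm1)=g((1\pm u)/2)$.

The system \emph{driven} by a sequence $\mathbf u=(u_1,u_2,\dots)$ starts from the given colors and uses the votes $\xi_{i,t}(u_t)$. We write $b_t[\mathbf u]$ for its bias, and
\[
M_t=\sum_{s\le t}u_s,\qquad A_t=\sum_{s\le t}|u_s|,\qquad U_t=\max_{s\le t}|u_s| .
\]
When $\mathbf u$ is deterministic the nodes are independent, and we set $F_t(\mathbf u)=\E\, b_t[\mathbf u]$. The \emph{free} system is driven by $\mathbf 0$, and $N_t=b_t[\mathbf 0]$ is its bias. The two \emph{extremal} systems are defined recursively by
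\[
u^\pm_{t+1}=b^\pm_t\pm 2f/n,\qquad b^\pm_t=b_t[\mathbf u^\pm].
\]

\begin{lemma}[Sandwich]\label{lem:sand}
The color and the counter of a node are nondecreasing functions of its initial color and its votes. The protocol can be realized so that, for every adversary, all votes and colors lie between those of the two extremal systems.

If instead each Byzantine node fixes one answer before round $t+1$, and these answers sum to $y_t$, then the protocol can be realized as the system driven by $u_{t+1}=(mb_t+y_t)/n$.
\end{lemma}

\begin{proof}
Order the pairs (counter, color) as $\dots<(-1,-)<(0,-)<(0,+)<(1,+)<\cdots$. The update is nondecreasing in this pair and in the vote, which gives the first claim.

Before round $t+1$, list the correct nodes of color $+1$, then the Byzantine nodes, then the other correct nodes. Send the $j$-th query of node $i$ to position $\lceil n\omega_{i,t+1,j}\rceil$. The vote of $i$ then lies between $\xi_{i,t+1}(b_t-2f/n)$ and $\xi_{i,t+1}(b_t+2f/n)$, and the second claim follows by induction. For the last claim, list first all the $(n+mb_t+y_t)/2$ nodes that answer $+1$.
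\end{proof}

For $1\le s\le t$, let $K(t,s)=D\cdot\E[x_t\mid\xi_s=1]$, where $x_t$ and $\xi_s$ are the color and the vote of a node in the free system.

\begin{lemma}[Expected bias]\label{lem:mean}
The number $K(t,s)$ does not depend on the initial color. It satisfies $K(t,s)\ge0$, $K(t,1)>0$ and
\begin{equation}\label{eq:K}
\sum_{s=1}^t\Big|K(t,s)-\frac{\kappa}{\sqrt t}\Big|=O\Big(\frac1{\sqrt t}\Big).
\end{equation}
Moreover, if $U_t\le1/2$, then
\begin{equation}\label{eq:F}
F_t(\mathbf u)=b_0(1-v)^t+\sum_{s=1}^tK(t,s)u_s+O\Big(\frac{A_t^2}{\sqrt t}\Big)
=b_0(1-v)^t+\frac{\kappa M_t}{\sqrt t}+O\Big(\frac{U_t+A_t^2}{\sqrt t}\Big).
\end{equation}
\end{lemma}

\begin{proof}
If the first $t$ votes are all zero, then $x_t=x_0$. Otherwise $x_t=\sign(S_t-\xi_r/2)$, where $r\le t$ is the round of the last nonzero vote. By symmetry, $F_t(\mathbf 0)=b_0(1-v)^t$.

Let $W_j$ be a sum of $j$ free votes and $q_j=\P(W_j\in\{0,1\})>0$. Condition on $\xi_s=1$ and on $r$. If $r>s$, the color is $\sign(1+W_{r-2}+\xi_r/2)$. By symmetry its mean is $\P(|W_{r-2}+\xi_r/2|=1/2)=q_{r-2}$. If $r=s$, the color is $\sign(W_{s-1}+1/2)$, with mean $\P(W_{s-1}=0)$. Thus, with $0^0=1$,
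\[
K(t,s)=D\sum_{r=s+1}^t v(1-v)^{t-r}q_{r-2}+D(1-v)^{t-s}\,\P(W_{s-1}=0).
\]
This gives the claims on positivity and on the initial color. Fourier inversion and Laplace's method give
\[
q_j=\frac1{2\pi}\int_{-\pi}^{\pi}(1+\cos\theta)(1-v+v\cos\theta)^j\,d\theta=\frac{1}{\sqrt{\pi\gamma j}}+O(j^{-3/2}).
\]
This includes the periodic case $v=1$, since $1+\cos\theta$ vanishes to second order at $\pi$. Hence $K(t,s)=\kappa/\sqrt t+O(t^{-3/2})+O((1-v)^{t-s}/\sqrt s)$, and summing over $s$ proves~\eqref{eq:K}.

For~\eqref{eq:F}, let $\delta_s=\nu_{u_s}-\nu_0$. This signed measure has total mass zero, and $\delta_s(\pm1)=\pm Du_s/2+O(u_s^2)$. Change the laws of the votes from $\nu_0$ to $\nu_{u_s}$ one at a time. The $s$-th change adds to $\E x_t$ an expectation in which vote $s$ has the signed law $\delta_s$ and the earlier votes have their new laws. In that expectation, change the earlier votes back to $\nu_0$ one at a time. This produces one term for each $r<s$, involving both $\delta_r$ and $\delta_s$.

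If the sum of the other $t-2$ votes has absolute value at least $3$, then the color does not depend on votes $r$ and $s$, and this event contributes zero. The votes have variance bounded below, so by Lemma~\ref{lem:BE} the complementary event has probability $O(1/\sqrt t)$. The term is therefore $O(|u_ru_s|/\sqrt t)$.

What remains is $\sum_{z=\pm1}\delta_s(z)(h(z)-h(0))$, where $h(z)=\E[x_t\mid\xi_s=z]$ in the free system. We have $h(-1)=-h(1)$ and, as before, $h(z)-h(0)=O(1/\sqrt t)$. So this equals $K(t,s)u_s+O(u_s^2/\sqrt t)$. Summing proves the first form of~\eqref{eq:F}, and~\eqref{eq:K} gives the second.
\end{proof}

The driving sequences in Lemma~\ref{lem:sand} are random. They take values in the grid $\mathcal G=\frac1{mn}\mathbb Z\cap[-2,2]$, so we can control all of them at once.

\begin{lemma}[Concentration]\label{lem:conc}
W.h.p.\ the following event $\mathcal E$ holds: for all $1\le t\le n$ and all $\mathbf u\in\mathcal G^t$,
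\begin{equation}\label{eq:conc}
|N_t-F_t(\mathbf 0)|\le \frac L{\sqrt n},\qquad
b_t[\mathbf u]=N_t+F_t(\mathbf u)-F_t(\mathbf 0)+O\Big(t\sqrt{\frac{U_tL}{n}}+\frac{tL}n\Big).
\end{equation}
\end{lemma}

\begin{proof}
The first bound is Hoeffding's inequality. For fixed $\mathbf u$, the difference $b_t[\mathbf u]-N_t$ is an average of $m$ independent bounded terms, each nonzero with probability at most $ktU_t$. Apply Bernstein's inequality with failure probability $n^{-3}|\mathcal G|^{-t}=e^{-O(tL)}$, and take a union bound.
\end{proof}

We finally solve the linearized dynamics. The solution of
\begin{equation}\label{eq:volt}
w_t=z_t+\sum_{s=1}^tK(t,s)w_{s-1}\quad(t\ge0)\qquad\text{is}\qquad w_t=\sum_{r=0}^tR(t,r)z_r .
\end{equation}
Here $R(t,r)$ is the sum of $\prod_iK(r_{i+1},r_i+1)$ over all paths $r=r_0<r_1<\dots<r_l=t$, and $R(t,t)=1$. Let $\Lambda_t=R(t,0)>0$.

\begin{lemma}[Amplification factor]\label{lem:Lam}
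We have $\ln\Lambda_t=(2\kappa+o(1))\sqrt t$ as $t\to\infty$. Moreover $R(t,r)\le\Lambda_t/\Lambda_r$, and $\Lambda_t=\sum_{r=1}^tR(t,r)K(r,1)$ for $t\ge1$.
\end{lemma}

\begin{proof}
For fixed $\lambda>0$ we have $\sum_{s<t}e^{\lambda\sqrt s}\sim(2\sqrt t/\lambda)e^{\lambda\sqrt t}$. So~\eqref{eq:K} gives
\begin{equation}\label{eq:test}
\sum_{s=1}^tK(t,s)e^{\lambda\sqrt{s-1}}=\Big(\frac{2\kappa}\lambda+o(1)\Big)e^{\lambda\sqrt t}.
\end{equation}
For $t\ge1$ we have $\Lambda_t=\sum_sK(t,s)\Lambda_{s-1}$. By induction, $\Lambda_t=O(e^{\lambda\sqrt t})$ if $\lambda>2\kappa$, and $\Lambda_t=\Omega(e^{\lambda\sqrt t})$ if $\lambda<2\kappa$. The inequality on $R$ counts only the paths from $0$ to $t$ that visit $r$. The identity splits the paths according to their first step.
\end{proof}

\section{Upper bounds for Snowball}\label{sec:ub}

The following theorem shows how the agreement time depends on the initial bias and on the number of faults.

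\begin{theorem}[the general upper bound]\label{thm:ub}
Let $f\le\sqrt n$ and $\max\{|b_0|,n^{-1/2}\}=n^{-a+o(1)}$, for a constant $0<a\le1/2$. For every $\eps>0$ there is $c>0$ such that, against every adversary, the agreement time is at most
\[
(1+\eps)\Big(\frac{a\ln n}{2\kappa}\Big)^2
\]
with probability at least $1-O(f/\sqrt n)-n^{-c}$. If $|b_0|\ge\sqrt{\ln n/n}$, then the bound holds w.h.p.\ and the initial majority wins.
\end{theorem}

\begin{cor}\label{cor:ub}
Let $f=o(\sqrt n)$ and $\eps>0$. From every initial configuration, the agreement time is at most $(1+\eps)\ln^2n/(16\kappa^2)$ with probability $1-o(1)$. The bound holds w.h.p.\ if $f\le n^{1/2-\Omega(1)}$.
\end{cor}

For the rest of the section we assume the hypotheses of Theorem~\ref{thm:ub}, and we set
\[
\eta=|b_0|+L^3/\sqrt n=n^{-a+o(1)} .
\]
Let $\mathbf u$ be either extremal sequence, so that $|u_1|\le\eta$. On $\mathcal E$, for $1\le t\le L^{9/4}$, equation~\eqref{eq:conc} gives $u_{t+1}=F_t(\mathbf u)+O(\eta)$. If also $U_t\le1/2$, then~\eqref{eq:F} yields the basic recursion
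\begin{equation}\label{eq:rec}
u_{t+1}=\sum_{s=1}^tK(t,s)u_s+O\Big(\eta+\frac{A_t^2}{\sqrt t}\Big)=\frac{\kappa M_t}{\sqrt t}+O\Big(\eta+\frac{U_t+A_t^2}{\sqrt t}\Big).
\end{equation}

We need four lemmas. The first limits how fast the bias can grow. The other three describe the successive phases of the process.

\begin{lemma}[speed limit]\label{lem:speed}
For all constants $\lambda>2\kappa$ and $c>0$ there is a constant $B$ such that, on $\mathcal E$, we have $|u^\pm_{t+1}|\le B\eta e^{\lambda\sqrt t}$ whenever $\eta e^{\lambda\sqrt t}\le n^{-c}$.
\end{lemma}

\begin{proof}
Only times $t=O(L^2)$ are involved. For bounded $t$, iterating~\eqref{eq:rec} gives $u_{t+1}=O(\eta)$. Assume the bound for $u_1,\dots,u_t$. Then $A_t^2\le n^{-c/2}B\eta e^{\lambda\sqrt t}$. By~\eqref{eq:rec} and~\eqref{eq:test},
\[
|u_{t+1}|\le\big(2\kappa/\lambda+o(1)\big)B\eta e^{\lambda\sqrt t}+O(\eta),
\]
where the term $o(1)$ is small once $t$ and $n$ are large. Since $2\kappa/\lambda<1$, the induction closes for a large enough $B$.
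\end{proof}

In the first phase, the randomness of the first few rounds creates a lead that the adversary cannot cancel.

\begin{lemma}[from a tie to a lead]\label{lem:tie}
Fix $0<\delta\le a/(100\kappa)$ and let $T_1=(\delta L)^2$. With probability at least $1-O(f/\sqrt n)-n^{-c}$, for some $c>0$,
\[
u^-_{T_1+1}\ge\eta n^{\kappa\delta/2}\qquad\text{or}\qquad u^+_{T_1+1}\le-\eta n^{\kappa\delta/2}.
\]
If $b_0\ge\sqrt{L/n}$, then the first alternative holds w.h.p.
\end{lemma}

\begin{proof}
Work on $\mathcal E$. By Lemma~\ref{lem:speed} with $\lambda=3\kappa$, both extremal systems have $U_{T_1+1}\le\eta n^{a/30}$. Insert this in~\eqref{eq:F} and~\eqref{eq:conc}, using $\eta\ge n^{-1/2}$ and $\sum_sK(t,s)=O(\sqrt t)$. For $t\le T_1$ we get
\[
b^\pm_t=N_t+\sum_{s=1}^tK(t,s)b^\pm_{s-1}+e_t^\pm,\qquad |e_t^\pm|\le O(\sqrt t\,f/n)+\eta n^{-a/3}.
\]
Define $Y=\Lambda_{T_1}^{-1}\sum_rR(T_1,r)N_r$. By Lemma~\ref{lem:Lam}, the series $\sum_r(1+\sqrt r)/\Lambda_r$ converges, and~\eqref{eq:volt} gives
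\[
\big|b^\pm_{T_1}/\Lambda_{T_1}-Y\big|\le\sum_r|e_r^\pm|/\Lambda_r=O\big(f/n+\eta n^{-a/3}\big).
\]
Also $\Lambda_{T_1}=n^{2\kappa\delta+o(1)}$. Put $z=Cf/n+2\eta n^{-\kappa\delta}$, for a large constant $C$. Then $Y>z$ implies the first alternative, and $Y<-z$ implies the second.

Now $Y$ is the average of the $m$ independent variables $X_i=\Lambda_{T_1}^{-1}\sum_rR(T_1,r)x_{i,r}$, where the colors are those of the free system. They satisfy $|X_i|\le\sum_r1/\Lambda_r=O(1)$. For $r\ge1$ we have $\mathrm{Cov}(x_{i,r},\xi_{i,1})=2\gamma K(r,1)/D$. The identity in Lemma~\ref{lem:Lam} then gives $\mathrm{Cov}(X_i,\xi_{i,1})=2\gamma/D$. Since $\mathrm{Var}\,\xi_{i,1}=2\gamma$, it follows that $\mathrm{Var}\,X_i\ge2\gamma/D^2$. By Lemma~\ref{lem:BE},
\[
\P(|Y|\le z)=O(z\sqrt n+n^{-1/2}).
\]
If $|b_0|<\sqrt{L/n}$, this is $O(f/\sqrt n)+n^{-\kappa\delta+o(1)}$.

If $b_0\ge\sqrt{L/n}$, then $z=o(b_0)$. Moreover $\E Y\ge b_0$, because the term $r=0$ equals $b_0$ and the other terms have nonnegative mean. Hoeffding's inequality gives $\P(Y\le z)\le e^{-\Omega(nb_0^2)}\le n^{-c}$. The case $b_0\le-\sqrt{L/n}$ is symmetric.
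\end{proof}

In the second phase the cumulative bias grows by a factor close to $1+\kappa/\sqrt t$ per round. Given constants $H$ and $t_0$, we say that an extremal system is \emph{committed to $+1$} at time $t\ge t_0$ if
\[
M_t\ge H\max\{U_t,\sqrt t\,\eta\}.
\]
It is \emph{committed to $-1$} if the same holds for $-M_t$. Let $\tau_0$ be the first time of commitment.

\begin{lemma}[from a lead to a large cumulative bias]\label{lem:cone}
For every $0<\eps\le1/3$ there are positive constants $H,t_0,\theta,B_0$ such that the following holds on $\mathcal E$, for all times up to $L^{9/4}$.
\begin{enumerate}
\item[(i)] $|u_s|\le B_0\eta$ for all $s\le\tau_0$.
\item[(ii)] Suppose the commitment at $\tau_0$ is to $+1$, and let $\tau$ be the first time with $M_\tau\ge\theta$. Then the system is committed to $+1$ throughout $[\tau_0,\tau]$, and $M_\tau\le2\theta$. For $\tau_0\le t<\tau$,
\[
u_{t+1}\ge(1-\eps)\kappa M_t/\sqrt t .
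\]
\end{enumerate}
The symmetric statement holds for a commitment to $-1$.
\end{lemma}

\begin{proof}
Let $C\ge1$ bound the constants hidden in~\eqref{eq:F} and~\eqref{eq:rec}. Choose $H\ge1$ and $\theta\le1/4$ with
\begin{equation}\label{eq:choice}
C(3/H+4\theta)\le\eps\kappa .
\end{equation}
Then choose $t_0$ large in terms of $H$, and $B_0$ large in terms of $H$ and $t_0$.

(i) Iterating~\eqref{eq:rec} gives $U_{t_0}\le B_0\eta$. Let $t_0\le t<\tau_0$ and assume $U_t\le B_0\eta$. Then $|M_t|\le H(U_t+\sqrt t\,\eta)$ and $A_t^2=o(\eta)$. So~\eqref{eq:rec} gives $|u_{t+1}|=O(H\eta+HB_0\eta/\sqrt{t_0})$, which is at most $B_0\eta$.

(ii) By (i), $M_{\tau_0}=o(1)$, so $\tau>\tau_0$. Suppose that the system is committed at a time $t<\tau$ and that $u_s\ge0$ for $\tau_0<s\le t$. By (i), $A_t\le M_t+2tB_0\eta$, and hence
\begin{equation}\label{eq:A}
A_t^2\le2M_t^2+o(\eta).
\end{equation}
We also have $U_t\le M_t/H$ and $\eta\le M_t/(H\sqrt t)$. By~\eqref{eq:choice}, the error term in~\eqref{eq:rec} is at most $\eps\kappa M_t/\sqrt t$. Thus $u_{t+1}$ lies between $(1-\eps)\kappa M_t/\sqrt t$ and $2\kappa M_t/\sqrt t$.

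For large $t_0$ this implies $0\le u_{t+1}\le M_t/H$ and $M_{t+1}\ge\sqrt{1+1/t}\;M_t$. So the system is committed at time $t+1$, and $M_{t+1}\le2M_t$. The claim follows by induction.
\end{proof}

The last phase is shorter than the second one by a power of $\log n$.

\begin{lemma}[from a large cumulative bias to all]\label{lem:all}
Let $T=\Theta(L^2)$ be deterministic. W.h.p.\ the following implication holds. If the lower extremal system commits to $+1$ at $\tau_0$ and $\tau\le T$, then all its nodes have color $+1$ in every round $t\ge T+2T^{0.9}$.
\end{lemma}

\begin{proof}
Work on $\mathcal E$ with $\mathbf u=\mathbf u^-$. By Lemma~\ref{lem:cone}, $u_s\ge-B_0\eta$ for $s\le\tau$. We improve the lower bound on $\mathbf u$ in three steps, using that $F_t$ is nondecreasing.

Let $\tau\le t\le2T$, and assume inductively that $u_s\ge0$ for $\tau<s\le t$. Let $\tilde{\mathbf u}$ agree with $\mathbf u$ up to time $\tau$ and vanish afterwards. We have $\theta\le M_\tau\le2\theta$ and $U_\tau\le M_\tau/H$, and~\eqref{eq:A} holds at time $\tau$. So~\eqref{eq:F} and~\eqref{eq:choice} give
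\[
u_{t+1}\ge F_t(\tilde{\mathbf u})-O(\eta)\ge(1-\eps)\kappa\theta/\sqrt t-O(\eta)\ge c_1/\sqrt T
\]
for a constant $c_1>0$.

Next let $T'=T+T^{0.9}$ and $T'\le t\le2T$. Up to time $t$, the sequence $\mathbf u$ dominates the deterministic sequence equal to $-B_0\eta$ on $[1,T]$, to $c_1/\sqrt T$ on $(T,T']$, and to $0$ afterwards. Under that sequence a counter $S_t$ has mean $\Omega(T^{0.4})$ and variance $\Theta(T)$. Lemma~\ref{lem:BE} gives $\P(S_t>0)\ge\frac12+\Omega(T^{-0.1})$. Therefore $u_{t+1}\ge c_2T^{-0.1}$ for a constant $c_2>0$.

Finally, let $\bar{\mathbf u}$ equal $-B_0\eta$ on $[1,T]$, $0$ on $(T,T']$, and $c_2T^{-0.1}$ at all later times. For $t\ge T+2T^{0.9}$ we have $t-T'\ge tT^{-0.1}/3$. So under $\bar{\mathbf u}$ we have $\E S_t=\Omega(tT^{-0.2})$, and Hoeffding's inequality gives $\P(S_t\le0)\le\exp(-\Omega(tT^{-0.4}))$. Since $T^{0.6}=\Theta(L^{1.2})$, the sum of these bounds over all nodes and all such $t$ is $n^{-\omega(1)}$.

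Suppose that none of these events occurs. We know that $u_s\ge\bar u_s$ for $s\le2T$. Whenever this domination holds up to a time $t\ge T+2T^{0.9}$, all nodes have color $+1$ at time $t$, and so $u_{t+1}=1-2f/n\ge\bar u_{t+1}$. By induction the domination holds forever.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:ub}.}
Fix small $\eps$ and $\delta$, and work on $\mathcal E$. By symmetry, suppose that the first alternative of Lemma~\ref{lem:tie} holds. Then $u^-_{T_1+1}>B_0\eta$, so Lemma~\ref{lem:cone}(i) shows that the lower system commits by time $T_1$.

The commitment is to $+1$. Indeed, a commitment to $-1$ would keep $u^-$ negative until $M_t\le-\theta$, and Lemma~\ref{lem:speed} gives $M_t=o(1)$ up to time $T_1+1$.

By Lemma~\ref{lem:cone}(ii), for $T_1\le t\le\min\{\tau,L^{9/4}\}$,
\[
M_t\ge\eta\prod_{s=T_1}^{t-1}\Big(1+\frac{(1-\eps)\kappa}{\sqrt s}\Big)\ge n^{-a-o(1)}\exp\Big(2(1-\eps)\kappa\big(\sqrt t-\delta L\big)\Big).
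\]
Hence $\tau\le T:=\big(\delta+(1+3\eps)a/(2\kappa)\big)^2L^2$. By Lemmas~\ref{lem:all} and~\ref{lem:sand}, all correct nodes of the real protocol have color $+1$ from round $(1+o(1))T$ on. Since $\eps$ and $\delta$ are arbitrarily small, the time bound follows. The statement on the initial majority follows from the last part of Lemma~\ref{lem:tie}. \qed

\paragraph{Proof of Corollary~\ref{cor:ub}.}
If $|b_0|\le L/\sqrt n$, apply the theorem with $a=1/2$. Otherwise, say $b_0>0$, and change initial colors from $+1$ to $-1$ until the bias lies in $[L/(2\sqrt n),L/\sqrt n]$. We have just shown that the lower system started from there reaches $+1$ in time, w.h.p. By monotonicity, so does the one started from the original colors. \qed

\section{Lower bounds}\label{sec:lb}

This section has three parts. We first show that Theorem~\ref{thm:ub} is sharp, including its constant. We then describe the attack. Finally we transfer both results to the version of the protocol in which nodes finalize their color.

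\subsection{Lower bound on the agreement time}

\begin{theorem}\label{thm:lb}
Assume the hypotheses of Theorem~\ref{thm:ub}; in particular, $f=0$ is allowed. For every $0<\eps<1$ there is $c>0$ such that, w.h.p.\ and for every adversary,
\[
|b_t|\le n^{-c}\qquad\text{for all } t\le(1-\eps)\Big(\frac{a\ln n}{2\kappa}\Big)^2 .
\]
\end{theorem}

\begin{proof}
Choose $\lambda>2\kappa$ with $\lambda\sqrt{1-\eps}<2\kappa$. In the stated range, $\eta e^{\lambda\sqrt t}\le n^{-2c}$ for some $c>0$. By Lemma~\ref{lem:speed}, $|u_{t+1}^\pm|\le n^{-c}$ there. By Lemma~\ref{lem:sand}, $u^-_{t+1}\le b_t\le u^+_{t+1}$.
\end{proof}

\subsection{A negative result for $\eps\sqrt n$ Byzantine nodes}

\begin{theorem}\label{thm:attack}
For every $\eps>0$ there is $p(\eps)>0$, with $p(\eps)\to1$ as $\eps\to\infty$, such that the following holds for large $n$. If $\eps\sqrt n\le f\le n/2$ and $|b_0|\le1/m$, then some adversary ensures, with probability at least $p(\eps)$, that
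\[
|b_t|\le\frac{\eps}{2\sqrt n}\qquad\text{for all } t\le n^{1/10}.
\]
\end{theorem}

\noindent\textit{Idea of the proof.}
The adversary makes the correct nodes see the opposite of the true bias. The bias then equals, up to small errors, the difference between $N_t$ and an average of its last $\Theta(\sqrt t)$ values. Few free nodes change color in such a window, so this difference has variance $O(t^{-1/4}/n)$. The probabilities that it is too large are therefore summable over $t$.

\begin{proof}
Let $\varphi=\eps/\sqrt n$, and let $t_0>\kappa^2$ be a large constant depending only on $k$ and $\alpha$.

\smallskip\noindent\emph{The strategy.}
Before round $t+1$, the Byzantine nodes fix answers that bring $u_{t+1}=(mb_t+y_t)/n$ as close as possible to a target. The target is $0$ if $t<t_0$, and $-b_t$ otherwise. If $|b_t|\le\varphi/2$, the target is met up to an error $1/n$.

\smallskip\noindent\emph{Reduction to the free system.}
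For each $t\ge1$ define a random time $\sigma$, independent of the process, as follows. Scan $r=t-1,t-2,\dots,t_0$ and stop at $r$ with probability $\kappa/\sqrt r$. Let $\sigma$ be the stopping place, or $0$ if there is none. Let $\pi_t$ be its law, so that $\pi_t(s)=\frac{\kappa}{\sqrt s}\prod_{r=s+1}^{t-1}(1-\frac\kappa{\sqrt r})$ for $t_0\le s<t$. Put
\[
\ell_t=N_t-\sum_s\pi_t(s)\sqrt{s/t}\;N_s .
\]
We claim that, on $\mathcal E$, if $|\ell_t|<\varphi/4$ for all $1\le t\le n^{1/10}$, then $|b_t|\le\varphi/2$ for all these $t$.

Assume the conclusion at all times before $t$. Then $U_t\le\varphi$. By~\eqref{eq:F} and~\eqref{eq:conc}, for $1\le s\le t$,
\[
b_s=N_s+\frac{\kappa M_s}{\sqrt s}+e_s,\qquad
e_s=O\Big(\frac{U_s}{\sqrt s}+s^{3/2}\varphi^2+s\sqrt{\frac{\varphi L}n}+\frac{sL}n\Big)=O\Big(\frac{U_s}{\sqrt s}\Big)+o(\varphi).
\]
For $s\le t_0$ we have $U_s\le1/n$. So $|e_s|\le\varphi/10$ for all $s$, provided $t_0$ is large enough.

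If $t\le t_0$, then $b_t=\ell_t+o(\varphi)$ and we are done. Otherwise $M_{t_0}=O(1/n)$, and for $t_0\le s<t$ the strategy gives
\[
M_{s+1}=(1-\kappa/\sqrt s)M_s-N_s-e_s+O(1/n).
\]
Solving this recursion,
\[
\frac{\kappa M_t}{\sqrt t}=-\sum_{s\ge t_0}\pi_t(s)\sqrt{s/t}\,(N_s+e_s)+O(1/n).
\]
Hence $|b_t-\ell_t|\le\varphi/5+O(1/n)$, which proves the claim.

\smallskip\noindent\emph{The variance of $\ell_t$.}
Suppose a free node has different colors at times $s<t$. Then its counter vanishes at some time in $[s,t]$, so $|S_s|\le\max_{s\le r\le t}|S_r-S_s|$. The right side is independent of $S_s$ and has mean $O(\sqrt{t-s})$, by Doob's maximal inequality. With Lemma~\ref{lem:BE}, this gives
\[
\P(x_s\ne x_t)=O\big(\sqrt{(t-s)/t}\,\big)
\]
for $s\ge t/2$. For $s<t/2$ the same bound is trivial.

The scan stops at each step with probability at least $\kappa/\sqrt t$. So
\[
\E(t-\sigma)\le\sqrt t/\kappa+te^{-\kappa(t-t_0)/\sqrt t}=O(\sqrt t).
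\]
Now $\ell_t$ is the average of the $m$ independent variables $X_{i,t}=\sum_s\pi_t(s)\big(x_{i,t}-\sqrt{s/t}\,x_{i,s}\big)$, which are bounded by $2$. Two applications of Jensen's inequality give
\[
\E X_{i,t}^2\le\sum_s\pi_t(s)\Big(8\,\P(x_s\ne x_t)+2\,\frac{t-s}t\Big)=O\Big(\sqrt{\E(t-\sigma)/t}\Big)\le C_1t^{-1/4}
\]
for a constant $C_1$. Also $|\E\ell_t|\le2|b_0|=O(1/n)$. By Bernstein's inequality, there is $c=c(k,\alpha)>0$ such that
\begin{equation}\label{eq:tail}
\P(|\ell_t|\ge\varphi/4)\le2\exp(-c\eps^2t^{1/4})\qquad\text{for }1\le t\le n^{1/10}.
\end{equation}
The sum of these bounds over all $t\ge1$ tends to $0$ as $\eps\to\infty$. This proves the theorem for large $\eps$.

\smallskip\noindent\emph{Arbitrary $\eps$.}
Fix $t_1$. By the central limit theorem, $\sqrt m\,(\ell_1,\dots,\ell_{t_1})$ converges to a centered Gaussian vector whose $t$-th coordinate has variance at most $C_1t^{-1/4}$. Here we use that, by symmetry, both initial colors give the same covariance matrix. Since $\sqrt m\,\varphi/4\ge\eps/6$, Lemma~\ref{lem:sidak} yields
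\[
\liminf_{n\to\infty}\P\big(|\ell_t|<\varphi/4\ \text{ for all } t\le t_1\big)\ \ge\ \prod_{t\ge1}\P\Big(|Z|<\frac{\eps t^{1/8}}{6\sqrt{C_1}}\Big)=:p_0 ,
\]
where $Z$ is a standard Gaussian. The product converges, so $p_0>0$, and $p_0$ does not depend on $t_1$. Choose $t_1$ so that the bounds~\eqref{eq:tail} for $t>t_1$ sum to at most $p_0/2$. For large $n$ the attack then succeeds with probability at least $p_0/3$.
\end{proof}

\subsection{On the decision rule}\label{sec:dec}

In~\cite{Snow}, a node finalizes a color after $\beta$ consecutive votes for it. Until the first such decision, the protocol is the process studied above. The next statement shows that a small $\beta$ buys speed only by giving up safety. Let $\beta^*=\ln n/\ln(1/\gamma)$.

\begin{cor}
Fix $\zeta>0$.
\begin{enumerate}
\item[(i)] If $\beta\ge(1+\zeta)\beta^*$, then w.h.p.\ no correct node decides within the time range of Theorem~\ref{thm:lb}.
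\item[(ii)] If $\beta\ge2\beta^*$, then with probability at least $p(\eps)-o(1)$ no correct node decides within $n^{1/10}$ rounds of the attack of Theorem~\ref{thm:attack}.
\item[(iii)] If $1\le\beta\le(1-\zeta)\beta^*$, $f=0$ and $|b_0|\le1/n$, then w.h.p.\ two nodes decide different colors.
\end{enumerate}
\end{cor}

\begin{proof}
On the events constructed in the two proofs, every vote in the relevant range lies between $\xi_{i,t}(-n^{-c})$ and $\xi_{i,t}(n^{-c})$, for some $c>0$. These bounding votes are independent across nodes and rounds, and they take each nonzero value with probability $\gamma+o(1)$.

Outside the failure of those events, a decision within $t$ rounds therefore has probability at most $2nt(\gamma+o(1))^\beta$. This gives (i) and (ii).

For (iii), nobody decides before round $\beta=O(L)$, so Theorem~\ref{thm:lb} applies up to that round. For each node, the first $\beta$ lower bounding votes all equal $+1$ with probability at least $n^{-1+\zeta-o(1)}$. Hence w.h.p.\ some node decides $+1$ in round $\beta$. By symmetry, some node also decides $-1$.
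\end{proof}

\section{Open Questions}\label{sec:open}

Our bounds are asymptotic in $n$, for fixed $k$ and $\alpha$. For $k=20$ and $\alpha=15$ the constant $1/(16\kappa^2)$ is about $0.02$, so lower-order terms matter at the size of present networks. It would be useful to have bounds that are uniform in $k$ and $\alpha$.

We have treated two colors and synchronous rounds. With three or more colors the process is no longer monotone, and Lemma~\ref{lem:sand} needs a replacement. The sequential pairwise model of~\cite{ST} is also not covered. We expect $\Theta(n\log^2n)$ interactions there, but we have not proved it.

Both negative results come from the unbounded growth of the counters. A natural question is how latency and resilience change when the counters are capped, or when old credits are discounted.

\appendix
\section{Useful Bounds}

In the first two lemmas, $X$ is a sum of $j$ independent variables, each within distance $B$ of its mean. We write $\mu=\E X$ and $s^2=\mathrm{Var}\,X$. See, e.g.,~\cite{Petrov}.

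\begin{lemma}[Hoeffding and Bernstein]
For $z>0$, the probability $\P(|X-\mu|\ge z)$ is at most $2\exp(-z^2/(2jB^2))$, and at most $2\exp(-z^2/(2s^2+2Bz/3))$.
\end{lemma}

\begin{lemma}[Berry--Esseen]\label{lem:BE}
If $s>0$, then $\sup_z|\P(X\le z)-\Phi((z-\mu)/s)|=O(B/s)$, where $\Phi$ is the standard Gaussian distribution function. In particular, $X$ lies in a given interval of length $l$ with probability $O((l+B)/s)$.
\end{lemma}

\begin{lemma}[\v{S}id\'ak~\cite{Sidak}]\label{lem:sidak}
For every centered Gaussian vector $(Z_1,\dots,Z_j)$ and all $z_1,\dots,z_j>0$,
\[
\P(|Z_i|<z_i\text{ for all }i)\ge\prod_i\P(|Z_i|<z_i).
\]
\end{lemma}

\end{document}
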